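\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Case}[1]{\subsection*{\boldmath Case $(N,\eps)=(#1)$}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\renewcommand{\arraystretch}{1.3}
\renewcommand{\theenumi}{\roman{enumi}}
\allowdisplaybreaks

\begin{document}
\title[Moduli spaces for congruences of elliptic curves]
{A direct computation of the moduli spaces \\ for congruences of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher gave Weierstrass equations over $\Q(T)$ for the eleven elliptic
surfaces that parametrise pairs of $N$-congruent elliptic curves. We
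derive all eleven from classical modular forms on $X(N)\times X(N)$.
The earlier computations of twisted modular curves, and the machine
eliminations applied to them, are replaced by short sequences of explicit
substitutions.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$N$-congruence of power $\eps$} between elliptic curves $E$ and
$E'$ is an isomorphism of Galois modules $E[N]\to E'[N]$ that carries the
Weil pairing to its $\eps$th power. Only the square class of
$\eps\in(\Z/N\Z)^\times$ matters. These congruences have a moduli surface
$Z(N,\eps)$ over $\Q$. By \cite[Theorem 4]{KS} it is birational over $\C$
to an elliptic K3 surface in six cases, and to a properly elliptic surface
in five. We give a new proof of the following two theorems of
Fisher~\cite{F}.

\begin{Theorem}\label{thm1}
In the six K3 cases, $Z(N,\eps)$ is birational over $\Q$ to the elliptic
surface with the following equation.
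\begin{align*}
&Z(6,5): && y^2+3T(T-2)xy+2(T-1)(T+2)^2(T^3-2)y\\
&&&\qquad =x^3-6(T-1)(T^3-2)x^2,\\
&Z(7,3): && y^2=x^3+(4T^4+4T^3-51T^2-2T-50)x^2\\
&&&\qquad +(6T+25)(52T^2-4T+25)x,\\
&Z(8,3): && y^2=x^3-(3T^2-7)x^2-4T^2(4T^4-15)x+4T^2(53T^4+81T^2+162),\\
&Z(8,5): && y^2=x^3-2(T^2+19)x^2-(4T^2-49)(T^4-6T^2+25)x,\\
&Z(9,1): && y^2+(6T^2+3T+2)xy+T^2(T+1)(4T^3+9T+9)y\\
&&&\qquad =x^3-(16T^4+12T^3+9T^2+6T+1)x^2,\\
&Z(12,1): && y^2+2(5T^2+9)xy+96(T^2+3)(T^2+1)^2y\\
&&&\qquad =x^3+(T^2+3)(11T^2+1)x^2.
\end{align*}
\end{Theorem}

\begin{Theorem}\label{thm2}
In the five properly elliptic cases, $Z(N,\eps)$ is birational over $\Q$
to the elliptic surface with the following equation.
\begin{align*}
&Z(8,7): && y^2=x^3+2(4T^6-15T^4+14T^2-1)x^2+(T^2-1)^4(16T^4-24T^2+1)x,\\
&Z(9,2): && y^2+3(4T^3+T^2-2)xy+(T-1)^3(T^3-1)(4T^3-3T-7)y\\
&&&\qquad =x^3-3(T+1)(T^3-1)(9T^2+2T+1)x^2,\\
&Z(10,1): && y^2-(3T-2)(6T^2-5T-2)xy\\
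&&&\quad -4T^2(T-1)^2(4T^2-2T-1)(27T^3-54T^2+16T+12)y\\
&&&\qquad =x^3+T^2(T-1)(27T^3-54T^2+16T+12)x^2,\\
&Z(10,3): && y^2+(T^3-8T^2-9T-8)xy+2T^2(T^3-T^2-3T-3)(7T^2+2T+3)y\\
&&&\qquad =x^3+2(3T+2)(T^3-T^2-3T-3)x^2,\\
&Z(11,1): && y^2+(T^3+T)xy=x^3-(4T^5-17T^4+30T^3-18T^2+4)x^2\\
&&&\qquad +T^2(2T-1)(3T^2-7T+5)^2x.
\end{align*}
\end{Theorem}

The proof in \cite{F} starts from equations for the twists $X_E(N,\eps)$
of $X(N)$. These are the subject of several earlier works, among them
\cite{Chen8}, \cite{ChenThesis}, \cite{F711}, \cite{F9} and \cite{PSS}. It
then uses Gr\"obner bases for $N=11$, a resultant for $N=12$, and computer
calculations with the $j$-maps for $N=6$ and $10$. The five cases with
$N=8$ or $9$ are quoted from \cite{Chen8} and \cite{F9}. Kumar \cite{K}
treats the cases with $\eps=-1$ by means of families of K3 surfaces, and
Frengley \cite{Fr} computes $Z(12,\eps)$ from a fibre product.

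Our proof assumes no equations for twists, and the only variables it
eliminates occur linearly or quadratically. For $N=8$ and $9$ the relevant
group permutes three theta quotients or four eta quotients (or products),
so the invariants are symmetric functions. For $N=6$, $10$ and $12$ we
solve classical relations of smaller level. For $N=7$ we use a
differential equation. For $N=11$ a few coefficients of two newforms give
five values of a binary quartic, and so determine it. Where we state a
polynomial identity without comment, it is checked by expanding both
sides.

Several of the ideas are borrowed. Computing $Z(N,\eps)$ from invariants
on $X(N)\times X(N)$ is the method of \cite{F13} and \cite{Fr}, and
Lemma~\ref{lem:234} is a variant of \cite[Theorem 3.3]{Fr}. The Kummer
coverings $X(8)\to X(4)$ and $X(9)\to X(3)$ are also the starting points of
\cite{Chen8} and \cite{F9}. Equations \eqref{box} are the theta
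parametrisation of the surface of cuboids \cite{B}, \cite{FSM}. Modular
forms on $Z(N,\eps)$ were studied by Carlton \cite{Ca}. From \cite{F} we
take the cuspidal cubics and their tangent lines for $N=6,10$, and the
last substitution for $N=7$. Our other substitutions were chosen with
Fisher's equations in view. We do not revisit his computation of the
Picard numbers.

Section~\ref{sec:prelim} contains the steps common to all cases. We treat
$N=8,9$ in Section~\ref{sec:sym}, $N=6,10,12$ in Section~\ref{sec:small},
and $N=7,11$ in Section~\ref{sec:wt2}.

\section{Function fields and binary quartics}\label{sec:prelim}

Let $G=\SL_2(\Z/N\Z)/\{\pm1\}$ and
$g^\eps=\diag(\eps,1)\,g\,\diag(\eps,1)^{-1}$. The surface $Z=Z(N,\eps)$
is the quotient of $X(N)\times X(N)$ by the pairs $(g,g^\eps)$; see
\cite{KS} and \cite[Lemma 3.2]{F13}. Thus $\Q(Z)$ consists of the modular
functions of level $N$ in two variables $\tau,\tau'$ that are fixed by
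these pairs and have rational Fourier coefficients. A prime on a modular
form means that it is evaluated at $\tau'$.

If $\sigma$ acts on Fourier coefficients and sends $e^{2\pi i/N}$ to its
$\eps$th power, then $\sigma(h\circ g)=\sigma(h)\circ g^\eps$; see
\cite[Chapter 6]{Sh}. So the transformation laws in $\tau'$ are the
$\sigma$-conjugates of those in $\tau$. When $\eps=-1$ they are the complex
conjugates.

\begin{Lemma}\label{lem:gen}
A subfield $F\subset\Q(Z)$ equals $\Q(Z)$ if either of the following holds.
\begin{enumerate}
\item The functions in $F$ determine a general point of $X(N)\times X(N)$
up to at most $|G|$ choices.
\item $F$ contains $j$ and $j'$, and no $g\ne1$ in $G$, acting on $\tau'$
alone, fixes $F$ pointwise.
\end{enumerate}
\end{Lemma}
\begin{proof}
We may extend scalars to $\C$. In (i) we compare degrees. In (ii), $F$ is
the fixed field of a subgroup of $G\times G$ containing every
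$(g,g^\eps)$. If this subgroup had any further element, it would contain
some $(1,g)$ with $g\ne1$.
\end{proof}

The quartic $Q=ax^4+bx^3+cx^2+dx+e$ has invariants
\[ I=12ae-3bd+c^2,\qquad J=72ace+9bcd-27ad^2-27b^2e-2c^3, \]
and discriminant $(4I^3-J^2)/27$. The next lemma is classical \cite{W}.

\begin{Lemma}\label{lem:quartic}
Let $Q$ have non-zero discriminant over a field $k$ of characteristic $0$.
If the smooth model of $z^2=Q(x)$ has a $k$-point, then it is isomorphic
over $k$ to $y^2=x^3-27Ix-27J$.
\end{Lemma}

In every case but $(9,1)$ we show that $\Q(Z)=\Q(T,x,z)$ with $z^2=Q(x)$,
and give the $x$-coordinate of a point over $\Q(T)$. The quartic is always
scaled so that
\begin{equation}\label{match}
I=c_4,\qquad J=2c_6,
\end{equation}
where $c_4$ and $c_6$ are the invariants of the equation in
Theorem~\ref{thm1} or~\ref{thm2}. These are identities in the one variable
$T$, and by Lemma~\ref{lem:quartic} they finish the proof. We therefore end
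each case on reaching $Q$.

Notation introduced within a case is local to it. We write $\sim$ for
equality up to non-zero squares. None of our denominators vanishes
identically, as is seen either from its leading Fourier term or from the
fact that $Z$ has dimension two.

\section{Proofs via symmetric functions}\label{sec:sym}

For a vector $v$ we write $e_i$ for the elementary symmetric functions of
its entries, $p_i$ for the power sums, and $V$ for the product of the
differences.

Let $\theta_2,\theta_3,\theta_4$ be Jacobi's theta constants, and put
$x_0=\theta_3(2\tau)$, $x_1=\theta_2(2\tau)$. These embed $X(8)$ in $\PP^4$
as the curve
\[ \theta_2^2=2x_0x_1,\qquad \theta_3^2=x_0^2+x_1^2,\qquad
   \theta_4^2=x_0^2-x_1^2, \]
and $(x_0:x_1)$ is a coordinate on $X(4)$; see \cite{FSM} or
\cite[Section 2]{Chen8}. The generators $\tau\mapsto\tau+1$ and
$\tau\mapsto-1/\tau$ send $(x_0:x_1:\theta_2:\theta_3:\theta_4)$ to
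\[ (x_0:ix_1:\zeta\theta_2:\theta_4:\theta_3)\quad\text{and}\quad
\Big(\frac{x_0+x_1}{\sqrt2}:\frac{x_0-x_1}{\sqrt2}:
\theta_4:\theta_3:\theta_2\Big), \]
where $\zeta=e^{2\pi i/8}$. On the second factor $\zeta$, $i$, $\sqrt2$
become $\zeta^\eps$, $i^\eps$, $\zeta^\eps+\zeta^{-\eps}$. Put
\[ c=x_0x_0'+x_1x_1',\quad a_1=x_0x_0'-x_1x_1',\quad
   a_2=x_0x_1'-x_1x_0',\quad a_3=x_0x_1'+x_1x_0'. \]
For $v=(\theta_2\theta_2',\pm\theta_3\theta_3',\theta_4\theta_4')$ we have
\begin{equation}\label{box}
v_1^2=c^2-a_1^2,\quad v_2^2=c^2+a_2^2,\quad v_3^2=c^2-a_3^2,\quad
e_1^2-2e_2=2c^2.
\end{equation}
Hence $a=a_1a_2a_3$ satisfies
\begin{equation}\label{asq}
a^2=-\prod(c^2-v_i^2)=(e_3+e_1c^2)^2-e_1^4c^2/4.
\end{equation}

\Case{8,7}
Take the plus sign in $v$. Each generator transposes two entries of $v$,
fixes $c$ and negates $a$. Normalising by $c=1$, we find that $T=e_1/2$,
$x=e_3$ and $z=aV$ lie in $\Q(Z)$, and that $e_2=2T^2-1$. Given their
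values there are $6$ orderings of $v$, and then $4$ choices of signs for
the $a_i$. This fixes a point of $X(4)\times X(4)$. There remain $8$
choices of signs for the $\theta_i$, and these determine the $\theta_i'$.
Since $6\cdot4\cdot8=|G|$, Lemma~\ref{lem:gen}(i) applies. By \eqref{asq}
and the formula for the discriminant of a cubic,
\[ Q=\big((x+2T)^2-4T^4\big)
   \big(-27x^2+4T(10T^2-9)x-4(T^2-1)(2T^2-1)^2\big). \]
There is a point with $x=2T^2-2T$.

\Case{8,3}
Take the minus sign in $v$. After rescaling, each generator transposes two
entries of $v$, negates $c$ and fixes $a$. Normalise by $e_1=2$, so that
$e_2=2-c^2$. The same count gives $\Q(Z)=\Q(c^2,e_3,cV,a)$. Define $p$ and
$x$ by $p=3c^2-2$ and $27e_3+18c^2-20=(3x-2)p$. Then
\[ (9cV)^2=p^2(p+2)\big(4p-(3x-2)^2\big),\qquad
   (27a)^2=\big((3x+10)p+44\big)^2-972(p+2). \]
With $\rho=9cV/(p(p+2))$ the first equation gives
$p=((3x-2)^2+2\rho^2)/(4-\rho^2)$. Put $\rho=3Tx^2/(x-4)$ and
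$z=(4-\rho^2)(x-4)a/x^2$. The second equation becomes $z^2=Q$ with
\[ Q=(x-4)^2(x^2+4x-4)+4T^2(x^4-2x^3+15x^2-12x+4)+4T^4x^4. \]
There is a point with $x=\infty$.

\Case{8,5}
Let $v=(\theta_2/\theta_2',-\theta_3/\theta_3',\theta_4/\theta_4')$ and
$y=ca_1a_3/(\theta_2'\theta_3'\theta_4')^2$, so that
$8y^2=\prod_{i<j}(v_i^2+v_j^2)$. After rescaling, each generator transposes
two entries of $v$ and negates $y$. Since
$\theta_3^4=\theta_2^4+\theta_4^4$, the ratios of the $v_i$ determine both
points on $X(2)$. Each of the $32$ lifts of the first point, together with
$y$, determines the lift of the second. As $6\cdot32=|G|$, the field
$\Q(Z)$ is generated by $A=e_1^3/e_3$, $P=e_1e_2/e_3$ and $yV/e_3^2$.

With $S=A+P^3/A$ we have
\[ V^2/e_3^2=P^2+18P-27-4S,\qquad 16y^2/e_3^2=2P^2+8P-2-4S. \]
These differ by $(P-5)^2$. Writing the first as $\nu(P-5)^2$, and
$\mu=(1-\nu)/4$, we obtain the following equations for $Z$:
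\[ w^2=\nu(\nu+1),\qquad A^2-\big(\mu(P-5)^2+7P-13\big)A+P^3=0. \]
Substitute $P=\mu A+4-7\mu+\xi$. The second equation becomes a quadratic in
$A$, with discriminant $-4\xi^3+\nu\xi^2+9w^2\xi-w^2(35\nu+27)/4$. Now put
$\xi=Tw/2$, and parametrise the conic by $(\nu,w)=(1,x)/(x^2-1)$. Up to
squares the discriminant is
\[ Q=4(x^2-1)\big(T^2-8-2T(T^2-9)x-27x^2\big). \]
There is a point with $x=1$.

\medskip

For $N=9$ let $\omega=e^{2\pi i/3}$ and
\[ y_\infty=\sqrt3\,\eta(3\tau),\qquad
   y_k=e^{-2\pi ik/72}\eta\big((\tau+k)/3\big)\quad(k=0,1,2). \]
Up to roots of unity and a common factor, $\SL_2(\Z)$ permutes these four
functions through its quotient $A_4$. Jacobi's series for $\eta^3$ gives
\begin{equation}\label{cubes}
y_\infty^3=\sqrt3\,u_1,\qquad y_k^3=u_0-\omega^ku_1,
\end{equation}
where $u_1=3\eta(3\tau)^3$ and $(u_0:u_1)$ is a coordinate on $X(3)$. The
group $\Gamma(3)$ is free of rank $3$, and
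$\Gamma(3)/\Gamma(9)\cong(\Z/3\Z)^3$. So $X(9)$ is the largest abelian
covering of $X(3)$ of exponent $3$ branched only at the cusps, and its
function field is generated by the ratios of the $y_k$.

We take
\[ v=(y_\infty y_\infty',y_0y_0',y_1y_2',y_2y_1')\ \text{ if }\eps=-1,\qquad
   v=(y_k/y_k')_{k=\infty,0,1,2}\ \text{ if }\eps=1. \]
In both cases the roots of unity cancel, so $G$ acts on $v\in\PP^3$ by even
permutations. The Fourier coefficients lie in $\Q(\omega)$, and conjugation
exchanges the last two entries. By \eqref{cubes} the cubes of the entries
determine both points on $X(3)$. Each of the $27$ lifts of the first point
then determines the second. As $12\cdot27=|G|$, the field $\Q(Z)$ consists
of the rational functions of degree $0$ in $e_1,\dots,e_4$ and
$\sqrt{-3}\,V$.

\Case{9,2}
We may take $\eps=-1$. By \eqref{cubes} we have $p_3^2=3p_6$. Normalise by
$p_2=1$, and put $T=e_2$ and $n=e_1^2=2T+1$. By Newton's identities the
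relation is linear in $e_3$ and $e_4$:
\[ 9(T+1)e_4=3(T+2)e_1e_3+1-3T^2-T^3. \]
Its solutions are $3e_1e_3=n(3(T+1)x-T-2)$ and
$3e_4=n(T+2)x-T^2-3T-1$. We evaluate $Q=-27V^2$ from the invariants of the
monic quartic with roots $v_k$, and get
\begin{align*}
Q={}&\big(27n(T+1)^2x^2-3n(11T^2+22T+6)x+20T^3+51T^2+21T+3\big)^2\\
&-4\big(n(T+5)x-T^2-7T-2\big)^3.
\end{align*}
There is a point with $x=\infty$.

\Case{9,1}
For $\{i,j,k\}=\{0,1,2\}$ write
$r_k=v_\infty v_k+v_iv_j=m+\omega^k\alpha+\omega^{-k}\beta$. Put
$s=\beta^2/\alpha$ and $t=\alpha^2/\beta$. By \eqref{cubes} the $v_k^3$ are
the images of $\infty,1,\omega,\omega^2$ under a M\"obius map. Comparing
cross-ratios gives $\sum\omega^{\pm k}(r_k^3-3e_4r_k)=0$ for one choice of
sign. After exchanging $\alpha$ and $\beta$ if necessary, this says that
$e_4=m^2+ms+st$. Normalise by $e_1=1$. The symmetric functions of the $r_k$
give
\[ e_2=3m,\qquad e_3=7m^2+4ms+st,\qquad e_4+e_3^2=12me_4+m^3+st(s+t-3m). \]
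Moreover $\sqrt{-3}\,V=\pm9st(s-t)$, so $\Q(Z)=\Q(m,s,t)$. The last
displayed equation is quadratic in $t$, with discriminant
\[ Q_1(m)=s\big(196m^4+4(6s-13)m^3+(4+57s-60s^2)m^2
   +2s(1-s)(8s-7)m+s(1-s)^2\big). \]

In the equation of Theorem~\ref{thm1} put $x=\kappa s$, where
$\kappa=(T+1)(4T^3+9T+9)$. Completing the square and dividing by $\kappa^2$
gives $z^2=Q_2(T)$, where
\[ Q_2(T)=4\kappa s^3-T(28T^3+12T^2+3T+12)s^2+2T^2(6T^2+3T+2)s+T^4. \]
The quartics $Q_1$ and $Q_2$ over $\Q(s)$ have the same $I$ and the same
$J$. The first curve has a point with $m=0$. The second has a point coming
from the section
\[ x=(3T+1)(4T^3+9T+9)/4,\qquad y=-(2T-1)(3T+1)x/2, \]
since on this section $s=(3T+1)/(4T+4)$ has degree one. By
Lemma~\ref{lem:quartic} the two surfaces are birational over $\Q$.

\section{Proofs via congruences of smaller level}\label{sec:small}

Let $l_0=\sum_{m,n\in\Z}e^{2\pi i(m^2+mn+n^2)\tau}$ and
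$l_1=3\eta(3\tau)^3/\eta(\tau)$. These forms have weight $1$ and level $3$,
their ratio is a coordinate on $X(3)$, and $\SL_2(\Z)$ acts unitarily on
$(l_0,\sqrt2\,l_1)$. We have (see \cite{BBG})
\begin{equation}\label{level3}
E_4=l_0(l_0^3+8l_1^3),\quad E_6=l_0^6-20l_0^3l_1^3-8l_1^6,\quad
3\eta^8=l_1(l_0^3-l_1^3).
\end{equation}
For $N=6$ and $12$ we use the following forms, each of which has the same
weight in $\tau$ as in $\tau'$:
\begin{gather*}
A=E_4E_4',\quad B=E_6E_6',\quad \delta=(\eta\eta')^2,\quad d=12\delta^2,
\quad R=12E_4\eta'^8,\quad S=12E_4'\eta^8,\\
\alpha=l_0l_1'-l_1l_0',\quad \beta=(x_0x_1'-x_1x_0')^2,\quad
\gamma=\tfrac12\textstyle\sum_i(\theta_i\theta_i')^4,\quad
\chi=(\theta_2\theta_3')^4-(\theta_3\theta_2')^4.
\end{gather*}
The relation $E_4^3-E_6^2=1728\eta^{24}$ gives
\begin{equation}\label{rel1}
RS=Ad^2,\qquad R^3+S^3=A^3+d^6-B^2,\qquad (j,j')=1728(R^3,S^3)/d^6.
\end{equation}

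\begin{Lemma}\label{lem:234}
Let $(K,\Sigma)$ be $(3(l_0l_0'+2l_1l_1')^2,-A-d^2)$ or $(-6\alpha^2,R+S)$.
Then
\begin{gather}
4\gamma^3-3A\gamma=B+d^3,\label{rel2}\\
K^4+6\Sigma K^2-8BK-3(\Sigma^2-4Ad^2)=0,\label{rel3}\\
3\chi^2/4=A-\gamma^2=12\beta(\gamma\beta-\beta^3+16\delta^3).\label{rel4}
\end{gather}
\end{Lemma}
\begin{proof}
For \eqref{rel3} substitute \eqref{level3}. For the others substitute
$2\eta^3=\theta_2\theta_3\theta_4$, $2E_4=\sum\theta_i^8$ and
$2E_6=(\theta_2^4+\theta_3^4)(\theta_3^4+\theta_4^4)(\theta_4^4-\theta_2^4)$.
The last equality says that $\beta$ is a root of the quartic whose roots
are $a_2^2,-a_3^2,c^2,-a_1^2$.
\end{proof}

\Case{6,5}
Take the first choice of $K$. Since $\eps=-1$, the forms $K,A,B,d,\gamma$
are invariant, and we normalise by $K=3$. Then \eqref{rel3} reads
\[ 8B=27-18(A+d^2)-(A-d^2)^2. \]
By \eqref{rel1} the field $\Q(A,d,\gamma,j-j')$ contains $j$ and $j'$. The
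zero sets of $K/d$ and $\gamma/d$ are the graphs of automorphisms of $X(3)$
and $X(2)$. Any $g$ acting on $\tau'$ that fixes both functions is
therefore trivial. By Lemma~\ref{lem:gen}(ii) this field is $\Q(Z)$.

Put $m=A-d^2-1$. Substituting for $B$ in \eqref{rel2} gives
\[ (m+10-12\gamma)^2=4(3-2\gamma-d)^2(3-2\gamma+2d). \]
So $t=(m+10-12\gamma)/(2(3-2\gamma-d))$ satisfies
\[ 2\gamma=3+2d-t^2,\qquad m=2(t-2)\big((t-2)(t+1)-3d\big). \]
Let $T=1+m/(2d(t-2))$ and $x=1+m/(2d^2)$. Then $W=m^2/(4d^3)$ equals
$T^3-1-3(T-1)x$, and it follows that $\Q(A,d,\gamma)=\Q(t,d)=\Q(T,x)$.
Finally $d^{12}(j-j')^2$ is the product of the two quantities
\[ (B\pm d^3)^2-A^3=\frac{d^6((3\mp d)^2-A)^2}{4m^2}
   \Big(\big(W\mp(3x-1)\big)^2-4x^3\Big). \]
For the upper sign the last factor is $(T^2-x)^2(T^2-4x)$. Hence
\[ Q=(T^2-4x)\big((T^3-2-3(T-2)x)^2-4x^3\big). \]
There is a point with $x=T^2/4$.

\Case{12,1}
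Take the second choice of $K$. Under the diagonal action of $\SL_2(\Z)$ the
form $\delta$ has a character $\psi$ of order $6$. The forms $A,B,\gamma$
are invariant, $\alpha,d,R,S$ have character $\psi^2$, and $\beta,\chi$
have character $\psi^3$. Any rational expression in these forms of weight
$0$ and trivial character lies in $\Q(Z)$. We solve \eqref{rel2},
\eqref{rel3} and \eqref{rel4} in turn.

By \eqref{rel1} and \eqref{rel2},
\[ (\Sigma-2\gamma d)\big((\Sigma+\gamma d)^2-3d^2(A-\gamma^2)\big)
   =(A-\gamma^2)(A-4\gamma^2)^2. \]
Put $\rho=(\Sigma-2\gamma d)/(A-4\gamma^2)$, $n=\rho^3-1$ and
$\nu=(\rho\gamma-d)/n$. Then $\rho$ and $\nu$ have character $\psi^2$, and
\begin{equation}\label{step1}
\begin{gathered}
\rho\gamma=d+n\nu,\qquad A=\gamma^2+3\rho n\nu^2,\qquad
\rho\Sigma=-d^2-4nd\nu+3n\nu^2,\\
\rho^2(R-S)^2=-3(d^4+6nd^2\nu^2+8n^2d\nu^3-3n^2\nu^4).
\end{gathered}
\end{equation}

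With these values, and $B$ given by \eqref{rel2}, the roots of
\eqref{rel3} are
\begin{equation}\label{step2}
K=\frac{9\rho(8\la^2d+3h\nu)}{\la(9-\la)^2},\qquad h=27-18\la-\la^2,
\end{equation}
where $\la$ runs over the four solutions of $h^2=-64n\la^3$. These roots
are distinct, since $d/\nu$ is transcendental over $\Q(n)$ and their
coefficients of $d$ differ. Our form $K$ thus singles out one $\la$, which
must lie in $\Q(Z)$.

By \eqref{step1}, equation \eqref{rel4} becomes
$n(\rho^2\nu-2\beta^2)^2=4\beta(\beta+2\rho\delta)^2(4\rho\delta-\beta)$. Put
\[ \sigma=\frac{h(\rho^2\nu-2\beta^2)}{16\la\beta(\beta+2\rho\delta)},\quad
e=\la-\sigma^2,\quad w=\sigma^2+2\sigma+3-2\la,\quad b=(\sigma-3)^2w-e^2. \]
Then $e=4\la\rho\delta/\beta$ and
$(d,\nu)=(\beta/(2\la\rho))^2\,(3e^2,\,8\la^2b/h)$. In the coordinates
$f=e/(\sigma-3)$ and $p=f+\sigma$, with $\pi=(p-3)(p+1)$, we have
$w=f^2+4f-\pi$. Let $\Psi=(\pi-4f)(p^2-6f)+3f^2$. Substituting in
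\eqref{step1} and \eqref{step2}, and using $\chi^2=4\rho n\nu^2$, gives
\[ \Big(\frac{\alpha\chi}{\beta\nu}\Big)^2
   =\Big(\frac{3h(\sigma-3)}{4\la^2(9-\la)}\Big)^2w,\qquad
   \Big(\frac{\rho^5(R-S)}{\beta^4}\Big)^2
   =-\Big(\frac{3(3e^2+\sigma b)(\sigma-3)^2}{16\la^4}\Big)^2w\Psi. \]
So there are $z_1,z_2\in\Q(Z)$ with
\begin{equation}\label{quadrics}
z_1^2=f^2+4f-\pi,\qquad z_2^2=-\Psi=p^2z_1^2+f\big(6\pi-(p^2+27)f\big).
\end{equation}

By the formulae above, $\Q(p,f,z_1,z_2)$ contains $j$, $j'$, $K^3/d^3$,
$\beta^6/d^3$ and $\alpha\chi/(\beta\nu)$. The zero sets of the third and
fourth functions are the diagonals of $X(3)^2$ and $X(4)^2$. The only
$g\ne1$ acting on $\tau'$ that preserves both is the scalar $5$, and it
negates the fifth function. By Lemma~\ref{lem:gen}(ii), \eqref{quadrics}
is a model for $Z$.

Put $s=(z_2+pz_1)/f$. The second equation of \eqref{quadrics} gives
$2psz_1=(s^2+p^2+27)f-6\pi$, so the first becomes a quadratic in $f$ over
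$\Q(p,s)$. Define $t$ and $\xi$ by $s^2=(p+3)(p-2t-3)$ and $\xi=(p+3)/s$.
Then $\Q(p,s)=\Q(t,\xi)$, and up to squares the discriminant of the
quadratic is
\[ -\big(\pi t^2+2(p+3)t+2p(p-3)\big)\sim D\xi^4-P\xi^2+M/D, \]
where $D=-t(t+2)(t^2+3)$, $P=4t^3+5t^2+6t+9$ and $M=3t(t+2)(t^2+3)^2$.

By descent via $2$-isogeny \cite[Proposition X.4.9]{Si}, the curve
$z^2=D\xi^4-P\xi^2+M/D$ over $\Q(t)$ is unchanged, up to isomorphism, if
$D$ is multiplied by a square or by the non-zero $X$-coordinate of a point
on $Y^2=X(X^2-PX+M)$. One such point is
\[ \big((t+2)(t-3)^2,\ 3(t+2)(t-1)(t^2-9)\big). \]
We may therefore replace $D$ by $-t(t^2+3)$. Renaming $(\xi,t)$ as $(T,x)$
gives
\[ Q=-16\big((T^4+4T^2+3)x^3+(5T^2+6)x^2+3(T^4+2T^2+3)x+9(T^2+2)\big). \]
There is a point with $x=\infty$.

\medskip

For $N=10$ let $\la=r(\tau)$ and $\mu=r(\tau')$, where $r$ is the
Rogers--Ramanujan continued fraction. This is Klein's icosahedral
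coordinate on $X(5)$; see \cite{D}. With $f(\la)=\la(1-11\la^5-\la^{10})$,
the function $(j-1728)f(\la)^5$ is the square of the icosahedral form of
degree $30$.

\begin{Lemma}\label{lem:cardano}
Let $k=\Q(Z(5,\eps))$. Suppose that the points of order $2$ on the two
elliptic curves correspond, Galois equivariantly, to the roots of
$X^3-3h_iX+g_i\in k[X]$ for $i=1,2$, where $h_1h_2\ne0$. Then
$\Q(Z(10,\eps))=k(D,X)$, where
\[ D^2=(g_1^2-4h_1^3)(g_2^2-4h_2^3),\qquad X^3-3h_1h_2X+(g_1g_2+D)/2=0. \]
\end{Lemma}
\begin{proof}
The extension is the field of definition of a bijection
$\xi_i\mapsto\xi_i^*$ between the two sets of roots. By Cardano's formula
$X=-\frac13\sum\xi_i\xi_i^*$ satisfies the stated equation, and the sign of
$D$ records the parity of the bijection. The three values of $X$ with a
given parity are permuted cyclically by Galois. They are not all equal,
since $h_1h_2\ne0$, and so they are distinct.
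\end{proof}

\Case{10,3}
We may take $\eps\equiv2\pmod5$. We recall the following from
\cite[Part II, Chapter III]{Kl}. The five quantities
$\zeta+\la\zeta^2-\mu\zeta^3+\la\mu\zeta^4$ with $\zeta^5=1$ are the roots
of a quintic $Y^5+5\alpha Y^2+5\beta Y+\gamma$, and the twisted diagonal
group $A_5$ permutes them up to a common factor. The invariant forms of
equal degree in $\la$ and $\mu$ are generated by $\alpha,\beta,\gamma$, of
degrees $3,4,5$, and $\nabla\in\Q[\la,\mu]$, where
\[ \nabla^2=108\alpha^5\gamma-135\alpha^4\beta^2+90\alpha^2\beta\gamma^2
   -320\alpha\beta^3\gamma+256\beta^5+\gamma^4. \]

Here $\alpha=\mu-\la^2-\la\mu^3-\la^3\mu^2$, and $\alpha=0$ is Ramanujan's
relation between $r(\tau)$ and $r(2\tau)$. So the roots of $\alpha$ in
either variable correspond to the points of order $2$ on one of the
curves. Write $\alpha(\la,\mu+X)=\alpha+\alpha_1X+\alpha_2X^2+\alpha_3X^3$,
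and let
\[ h_1=\alpha_1^2-3\alpha\alpha_2,\qquad
   g_1=2\alpha_1^3-9\alpha\alpha_1\alpha_2+27\alpha^2\alpha_3 \]
be the covariants of this binary cubic. If $\mu_i$ are the roots of
$\alpha(\la,\cdot)$, then $\alpha_1+3\alpha/(\mu_i-\mu)$ are the roots of
$X^3-3h_1X+g_1$. Moreover $g_1^2-4h_1^3=-108\alpha^2f(\la)$. Define
$h_2,g_2$ in the same way from the other variable. After scaling the roots
to have degree $0$, Lemma~\ref{lem:cardano} applies. We have
\begin{gather*}
f(\la)f(\mu)=\alpha^4+\alpha\beta\gamma-\beta^3,\qquad
h_1h_2=4\beta^2-3\alpha\gamma,\\
g_1g_2=-4\big(\beta^3+18\alpha^4+9f(\la)f(\mu)\big).
\end{gather*}
Indeed the left sides are invariants of degrees $12$, $8$ and $12$, so it
is enough to compare the terms free of $\la$ and the coefficients of
$\la\mu$.

Normalise by $\alpha=1$ and put $D=-108w$. Then
$\beta\gamma=w^2-1+\beta^3$. With $\beta^3=(w+1)v$ we find that
$\beta^4\nabla^2=(w+1)^2F_+F_-$, where
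\[ F_\pm(v,w)=(w+1)v^2+(2w^2\pm14w+11)v+(w-1)(w\mp1)^2. \]
On putting $X=\beta(3U-1)$, the cubic in Lemma~\ref{lem:cardano} becomes
\[ vU^2(U-1)+(w-1)U-(w+1)=0. \]
This is linear in $v$ and $w$. We parametrise it by $U=1+2/T$, $v=T^2x$ and
$w=T+1-(T+2)^2x$. Then $F_+=(T+4(T+2)x)^2(T-(T+1)^2x)$, and so
\[ Q=\big(T-(T+1)^2x\big)\,F_-\big(T^2x,\ T+1-(T+2)^2x\big). \]
There is a point with $x=T/(T+1)^2$.

\Case{10,1}
The unordered pairs $\{\la,\mu\}$ form a projective plane on which $A_5$
acts. By \cite[Part II, Chapter IV]{Kl} its invariants are generated by
$\mathsf A=(\la-\mu)^2/4$ and forms $\mathsf B,\mathsf C,\mathsf D$ of
degrees $6,10,15$. The only curves on which the quotient map ramifies are
the $15$ lines $\mathsf D=0$, and
\[ \mathsf D^2=\mathsf C^3-1728\mathsf B^5+720\mathsf A\mathsf B^3\mathsf C
-80\mathsf A^2\mathsf B\mathsf C^2
+64\mathsf A^3(5\mathsf B^2-\mathsf A\mathsf C)^2. \]
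Explicitly, $\mathsf B=32u\mathsf A^3$ and
$\mathsf C=1024(u^2+4u-4w^2)\mathsf A^5$, where
$w^2=f(\la)f(\mu)/(\la-\mu)^{12}$ and
\[ (\la-\mu)^6u=(\la+\mu)(1-\la^5\mu^5)-\la\mu(\la+\mu)^4
   -\la^2\mu^2(\la+\mu)^2-2\la^3\mu^3. \]
So $\Q(Z(5,1))$ is generated by $u$, $w^2$ and $\mathsf D/(\la-\mu)^{15}$.
The square of the last function is $F_+F_-$, where
\[ F_\pm(u,w)=(u\pm2w)^3-11u^2\mp8uw+w^2-u. \]
Now $4F_+$ is the discriminant of the cubic
\begin{equation}\label{tangent}
T^3-2T^2+(1-u-2w)T+2(u+w).
\end{equation}
Its last two coefficients are affine coordinates on the $(u,w)$-plane, so
$F_+=0$ is the standard cuspidal cubic.

Apply Lemma~\ref{lem:cardano} with $h_1=g_1/2=j/(j-1728)$ and
$h_2=g_2/2=j'/(j'-1728)$. Then $D\in w\,\Q(u,w^2)$. Hence
$\Q(Z)=L(\sqrt{F_+F_-})$ for a cubic extension $L$ of $\Q(u,w)$. We claim
that, after changing the sign of $w$ if necessary, $L$ is generated by a
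root of \eqref{tangent}.

The covering $X(10)\to X(5)$ is branched only at the cusps. So in the
affine plane $L$ can ramify only along $w=0$ and $F_\pm=0$, with index at
most $2$ along the latter. At the generic point of $w=0$ we have, say,
$j=\infty$. The cubic is then $X^3-3h_2X+2h_2$, which is separable. The
norm to $\Q(u,w^2)$ of the discriminant of $L$ is
$\sim(j-j')^2\sim F_+F_-$. So exactly one of the two cubics is a branch
curve, and we may suppose it is $F_+=0$. The fundamental group of its
complement is the braid group on three strands. Up to conjugacy this group
has only one transitive action on three letters in which the standard
generators act as transpositions. This proves the claim over $\C$. A
non-normal cubic extension has no non-trivial automorphism, so the
isomorphism is unique, and is therefore defined over $\Q$.

We parametrise the zero set of \eqref{tangent} by $u=(T-1)x$ and
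$2w=(2-T)x+T(T-1)$. Then $F_+\sim4x+T^2$, and so
\[ Q=4(4x+T^2)\,F_-\big((T-1)x,\ \tfrac12((2-T)x+T(T-1))\big). \]
There is a point with $x=-T^2/4$.

\section{Proofs via forms of weight two}\label{sec:wt2}

\Case{7,3}
We may take $\eps=-1$. The canonical embedding of $X(7)$ is given by cusp
forms $v_1,v_2,v_3$ of weight $2$ on which $G$ acts unitarily. They have
rational Fourier coefficients, and orders $1/7,2/7,4/7$ at infinity
\cite{E}. So $f_0=\sum v_iv_i'$ is invariant.

Let $\partial$ be $126$ times the Serre derivative in $\tau$, and put
$a=-3E_4$, $b=2E_6$. Define $f_1$ and $f_2$ by the third and fourth of the
equations
\begin{gather*}
\partial a=63b,\qquad \partial b=-14a^2,\qquad \partial f_0=-3f_1,\\
\partial f_1=9f_2+2af_0,\qquad \partial f_2=-11af_1+\tfrac{57}{2}bf_0.
\end{gather*}
To prove the last equation, note that the Wronskian of the $v_i$ is a
non-zero multiple of $\eta^{24}$. They therefore satisfy
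$\partial^3v+\kappa_1a\,\partial v+\kappa_2bv=0$ for some constants
$\kappa_i$, and their orders at infinity force $\kappa_1=105$ and
$\kappa_2=2295/2$.

These five equations show that $\partial$ kills
\begin{align*}
\Phi={}&-a^2f_1^4+2abf_0f_1^3-12bf_1^3f_2-6(a^3+6b^2)f_0^2f_1^2
+6af_1^2f_2^2+2a^2bf_0^3f_1\\
&-12abf_0^2f_1f_2+18bf_0f_1f_2^2+(3a^4+19ab^2)f_0^4
-2(4a^3+21b^2)f_0^3f_2\\
&+6a^2f_0^2f_2^2-8af_0f_2^3+3f_2^4,
\end{align*}
which is the quartic of \cite[Section 7.2]{PSS}. Thus
$\Phi/\eta(\tau)^{48}$ depends only on $\tau'$. It is a cusp form of weight
$8$ and level $1$, and so $\Phi=0$.

The functions $t=af_0/f_2$, $x=f_1f_2/(bf_0^2)$ and $r=x^2f_0f_2/f_1^2$ lie
in $\Q(Z)$ and determine $j$. For each of the $|G|$ choices of $\tau$ they
determine $(f_0:f_1:f_2)$, and hence $(v_1':v_2':v_3')$. So they generate
$\Q(Z)$. As in \cite{F}, the equation $\Phi=0$ is now a quadratic
$cr^2+hr-k=0$, where
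\begin{gather*}
c=(t^2+1)(3t^2-8t+3),\qquad h=19t-42+2(t-3)^2x-6t(t^2-1)x^2,\\
k=x^2\big(t^2x^2-2(t-6)x+36\big).
\end{gather*}
We put $t=(6T-3)/(4T+4)$ and $Q=(4(T+1)^2/27)^2(h^2+4ck)$. There is a point
with $x=0$.

\Case{11,1}
Let $f$ be the newform of weight $2$ and level $11$, and let $g$ be the
newform of level $121$ attached to $y^2+xy+y=x^3+x^2-30x-76$. The
coefficients we need all follow from these Hecke eigenvalues:
\[ \begin{array}{c|rrrrrrrr}
p&2&3&5&7&11&13&17&19\\ \hline
f&-2&-1&1&-2&1&4&-2&0\\
g&-1&2&1&2&0&-1&5&-6
\end{array} \]
Define $e$ by $5e+f=(11E_2(11\tau)-E_2(\tau))/24$. Let
$q=e^{2\pi i\tau/11}$. For $h=\sum c_nq^{11n}$ write
$h_m=\sum_{n\equiv m\,(11)}c_nq^n$. For $k$ a non-residue mod $11$ put
\[ [h,\tilde h]_k=12h_0\tilde h_0'+\sum_{m=1}^{10}h_m\tilde h'_{km}. \]

We first show that $[f,f]$, $[e,f]$, $[f,e]$ and $[g,g]$ are invariant when
$k=-1$. If $h$ is $e$ or $f$, then its translates under
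$\Gamma_0(11)\backslash\SL_2(\Z)$ are $h=h_0$ and the eleven forms
$-h((\tau+i)/11)/11$ with $0\le i\le10$. So each of the first three
brackets is $11$ times a trace. The $g_m$ with $m\ne0$ are a basis for the
$10$-dimensional irreducible constituent of $S_2(\Gamma(11))$; see
\cite{L}. This representation is orthogonal, so it has an invariant
symmetric tensor. Invariance under translation forces this tensor to have
the shape $\sum\kappa_mg_mg'_{-m}$. The diagonal matrices send $g_m$ to
$g_{r^2m}$, symmetry gives $\kappa_m=\kappa_{-m}$, and $-1$ is a
non-residue. Hence all the $\kappa_m$ are equal, as required. Applying
diagonal matrices to $\tau'$ alone shows that the other values of $k$ give
the expansions of the same four forms at other cusps.

Put
\[ U=[f,f],\qquad V=(U-2[g,g])/3,\qquad T=U/V,\qquad x=2[e,f]/V-2, \]
and define $z$ by $2\,dx\wedge dT=zV\Omega$, where
$\Omega=11\,dq\wedge dq'/(qq')$. Then $T,x,z\in\Q(Z)$. On a resolution of
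$Z$ the $2$-forms $U\Omega$ and $V\Omega$ are holomorphic. The form
$[e,f]\Omega$ has a simple pole along the image $C\cong X_1(11)$ of
$\{\infty\}\times X(11)$, and no other pole. Indeed the singularities are
cyclic quotients, and $q^mq'^n\Omega$ with $m\ge0$ and $n>0$ is regular
along each exceptional curve of a toric resolution.

Table~\ref{tab} gives the expansions $R_0s+R_1s^2+\cdots$ of the four forms
along two such curves $s=0$. In both charts $\Omega=\pm ds\wedge dt/(st)$.
On these curves $T$ equals $(t-1)/t$ and $1/(t+1)$ respectively.

\begin{table}[ht]
\caption{Expansions along two exceptional curves of $Z(11,1)$}\label{tab}
{\small
$\begin{array}{c|ll|ll}
&\multicolumn{2}{c|}{k=2,\ \ s=qq'^2,\ \ t=q^5/q'}
&\multicolumn{2}{c}{k=7,\ \ s=q^2q'^3,\ \ t=q^3/q'}\\
&R_0&R_1&R_0/(t-1)&tR_1/(t-1)\\ \hline
U&2t-2&-2t^3+4t^2+2t-4&-2&8t^4+4t^3-2t+2\\
V&2t&-4t^3-2t-2&-2t-2&4t^5+6t^4+6t^3+4t^2+2t+2\\
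{[e,f]}&2t&4t^3-12t^2-2t+2&3t+1&4t^5-10t^4-12t^3-4t^2-2t\\
{[f,e]}&t^2+1&-2(t^4+t^2+t+1)&t^2+t+2&-2(t^6+t^5+3t^4+t^3+2t^2+3t+1)
\end{array}$}
\end{table}

Since $Z$ is properly elliptic, the ratio $T$ of two holomorphic $2$-forms
is constant on the fibres. It has degree one on the curves $s=0$. So $T$ is
a coordinate on the base, and these curves are sections.

On $C$ we have $T=3f_k'/(f_k'-2g_k')$. The numerator and denominator define
holomorphic differentials on $X(11)$, and so have $50$ zeros. At least
$\sum(k-1)=28$ of these are common zeros at the five cusps
$k=2,6,7,8,10$. Thus $T$ has degree at most $22/11=2$ on $C$. On the
generic fibre $x$ has at most simple poles, all on $C$, and by the table it
is not constant. Hence $x$ has degree $2$ on the generic fibre, and $T$ has
degree $2$ on $C$. On the generic fibre $z$ is the quotient of $dx$ by a
regular differential. It follows that $\Q(Z)=\Q(T,x,z)$ and $z^2=Q(x)$ for
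some quartic $Q$ over $\Q(T)$.

We find $Q$ by interpolation. Let $\mathbf R_0$ and $\mathbf R_1$ be the
vectors of coefficients of $s$ and $s^2$ in $(U,V,[e,f])$, and let $V_0$ be
the second entry of $\mathbf R_0$. On $s=0$ we have
\[ z=\pm4\det(\mathbf R_0,\ t\,d\mathbf R_0/dt,\ \mathbf R_1)/V_0^4. \]
Exchanging $\tau$ and $\tau'$ fixes $U$ and $V$, so we may also use $[f,e]$
in place of $[e,f]$. With $n=3T^2-7T+5$, the table gives four points
$(x,\pm z)$:
\begin{align*}
&\big(0,\ 4T^2(T-3)\big),&&
\Big(\frac{T^2}{1-T},\ \frac{T^2(T-2)n}{(T-1)^2}\Big),\\
&\big(2T-5,\ (2T-1)(T-2)n\big),&&
\Big(-\frac{2T^2+T+1}{T},\ \frac{(T^2-1)(2T-1)(T^2+2)}{T}\Big).
\end{align*}

The leading coefficient of $Q$ is the restriction of $z^2/x^4$ to $C$. Put
$t=q'^{11}$. On $C$ we have $[e,f]=f'=t-2t^2+\cdots$, and so
$z/x^2=\pm(t\,dT/dt)/f'$. Since $f'dt/t$ is a regular differential on the
genus one curve $C$, the square of this function is a polynomial in $T$ of
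degree at most $4$. At the cusps $k=2,6,8$ we have
\[ T=-t^{-1}+O(t),\qquad T=1+t+O(t^2),\qquad T=-t^2+O(t^3). \]
So the polynomial begins $T^4-4T^3$, has value $1$ at $T=1$, and ends
$-4T$. This determines it. Lagrange interpolation now gives
\begin{align*}
Q={}&(T^4-4T^3+8T^2-4T)x^4+(2T^5-4T^4-6T^3+40T^2-16T-4)x^3\\
&+(T^6+8T^5-50T^4+84T^3+25T^2-16)x^2\\
&+4T^2(2T^4-6T^3-9T^2+44T-7)x+16T^4(T-3)^2.
\end{align*}
There is a point with $x=0$. By \eqref{match} and
Lemma~\ref{lem:quartic}, this completes the proof of Theorems~\ref{thm1}
and~\ref{thm2}. \qed

\end{document}
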